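\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[british]{babel}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Pper}{\widetilde{\mathcal P}}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Jcal}{\mathcal J}
\newcommand{\Vcal}{\mathcal V}
\newcommand{\Zcal}{\mathcal Z}
\newcommand{\M}{\mathfrak M}
\newcommand{\mult}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\hilb}{Hilb}
\DeclareMathOperator{\sym}{Sym}
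\DeclareMathOperator{\todd}{Todd}
\DeclareMathOperator{\vol}{vol}

\title{Residues, periodic $\mathcal P$-spaces, and arithmetic matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a finite list of elements of a finitely generated abelian group.
Lenz attached to $X$ two graded spaces of differential operators with periodic
coefficients and showed that their Hilbert series are evaluations of the
arithmetic Tutte polynomial. We give a short proof of this theorem. The internal
space is the kernel of a residue map, this map extends to a complex indexed by
the flats of $X$, and an explicit homotopy shows that the complex is a resolution.
The Hilbert series is then an Euler characteristic. We also reprove the
characterisation of the internal space by continuity and the improved
Brion--Vergne formula, the latter without assuming the original formula.
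\end{abstract}

\maketitle

\section{Introduction}

Let $X\subseteq\Z^d$ be a list of $N$ vectors that spans $\R^d$ and lies in an
open half-space. The polytope $\{t\in\R^N_{\ge0}:Xt=u\}$ has a normalised volume
$T_X(u)$ and contains a number $i_X(u)$ of integer points. A Todd operator turns
the first of these functions into the second. This is due to Khovanskii and
Pukhlikov \cite{KP} for unimodular lists and to Brion and Vergne \cite{BV97} in
general, where the coefficients of the operator are periodic in $u$.

Lenz \cite{Lenz} showed that the Todd operator can be replaced by an element of a
finite-dimensional graded space $\Pper(X)$, the central periodic $\Pcal$-space.
The operators in $\Pper(X)$ that leave $T_X$ continuous form the internal space
$\Pper_-(X)$. His main theorem expresses the Hilbert series of both spaces in terms
of the arithmetic Tutte polynomial of Moci and D'Adderio--Moci \cite{Moci,DM13}.

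The difficulty lies in the internal space. In \cite{Lenz} its dimension is bounded
from above by deletion-contraction, and lists that consist of coloops and torsion
elements need a separate calculation. The lower bound comes from analysis. It rests
on the Brion--Vergne formula, a theorem of Szenes--Vergne \cite{SV}, and the
wall-crossing formula of Boysal--Vergne \cite{BoV}. The internal case is delicate
even for constant coefficients. There the formula was proved by Holtz and Ron
\cite{HR}, while the deletion-contraction argument of Ardila and Postnikov has a gap
\cite{AP,APc}. Crowley and Larson \cite{CL} recently derived it from vanishing
theorems on augmented wonderful varieties.

In this article we prove Lenz's theorem in its full generality, torsion included,
by linear algebra. We construct a graded exact sequence
\begin{equation}\label{eq:intro}
0\to\Pper_-(X)\to C_d\to C_{d-1}\to\dots\to C_0\to0,
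\end{equation}
where $C_k$ is the direct sum of the central spaces of the $k$-dimensional flats.
The alternating sum of their Hilbert series is, term by term, the sum that defines
the arithmetic Tutte polynomial at $(0,\beta)$. The proof uses no splines, no Todd
operators and no deletion-contraction. Its only input is the classical Hilbert
series of the central $\Pcal$-space with constant coefficients. Afterwards we give
short proofs of the two analytic theorems of \cite{Lenz}. They do not use the three
results from analysis named above.

Several ingredients have appeared before. Sorting reciprocals of products of linear
forms by flats goes back to Orlik and Terao \cite{OT94}; see also \cite{Berget}. The
residue along a hyperplane and its relation to the jumps of splines are due to Brion
and Vergne \cite{BV99}, and Lenz remarks that their work gives another approach to
his continuity theorem. Our differential and homotopy are modelled on those of the
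Orlik--Solomon complex \cite[Section~3.1]{OTbook}. A similar differential, studied
by Pfister \cite{Pf}, is related in \cite{CP26} to the top degree of an internal
zonotopal algebra. A different exact sequence, which links internal and external
zonotopal algebras, is constructed in \cite{CP25}. We have not found
\eqref{eq:intro} in the literature.

\subsection*{Organisation of the article}
\begin{itemize}
\item Section~\ref{sec:prelim} fixes the notation and lists the three classical
facts that we quote.
\item Section~\ref{sec:results} defines the periodic spaces and states the theorems.
\item Section~\ref{sec:complex} contains the proof of the main theorem. It depends
on nothing that follows it.
\item Sections~\ref{sec:wall} and~\ref{sec:BV} treat continuity and the improved
Brion--Vergne formula.
\item Section~\ref{sec:examples} illustrates the construction.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

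Throughout, $G$ is a finitely generated abelian group, $U=G\otimes\R$ has dimension
$d$, and $V=U^*$. We fix a list $X$ of $N$ elements of $G$ whose image spans $U$. Its
sublist of torsion elements is $X_t$. Polynomials have complex coefficients (but see
Remark~\ref{rem:projection}).

\subsection{Flats and arithmetic matroids}
For $S\subseteq X$, let $\spa(S)\subseteq U$ be the span of the image of $S$ and let
$\rk(S)$ be its dimension. Subspaces of this form are called \emph{flats}, and
$\Hcal(X)$ is the set of flats of dimension $d-1$. The preimage of a flat $F$ in $G$
is denoted by $G_F$. It contains the torsion subgroup. We abbreviate $x\in G_F$ to
$x\in F$. A \emph{coloop} of $S$ is an element whose removal lowers the rank.

For a character $e_\phi:G_F\to S^1$ let $X_\phi=(x\in X\cap F:e_\phi(x)=1)$. The
characters of $G$ for which $X_\phi$ spans $U$ form the finite set $\Vcal(X)$.
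The \emph{multiplicity} $\mult(S)=|G_{\spa(S)}/\langle S\rangle|$ is the number of
characters of $G_{\spa(S)}$ that are trivial on $S$. The \emph{arithmetic Tutte
polynomial} is
\[
\M_X(\alpha,\beta)=\sum_{S\subseteq X}\mult(S)(\alpha-1)^{d-\rk(S)}(\beta-1)^{|S|-\rk(S)}.
\]

\subsection{Zonotopal spaces}
An element $x\in X\setminus X_t$ defines a non-zero linear form $p_x\in\sym(U)$ on
$V$. For $x\in X_t$ we put $p_x=s_0$, where $s_0$ is an additional variable of degree
one. Let $p_S=\prod_{x\in S}p_x$. If $Y\subseteq X\setminus X_t$ spans the flat $F$,
then its \emph{central $\Pcal$-space} is
\[
\Pcal(Y)=\spa\{p_{Y\setminus S}:S\subseteq Y,\ \spa(S)=F\}.
\]
The \emph{cocircuit ideal} $\Jcal(Y)\subseteq\sym(F)$ is generated by the products
$p_{Y\setminus H}$, where $H$ runs over the hyperplanes of $F$ spanned by sublists
of $Y$.

\begin{Proposition}[\cite{DR,HR,Berget}]\label{prop:central}
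Let $Y$ and $F$ be as above and let $k=\dim F$. Then
$\sym(F)=\Pcal(Y)\oplus\Jcal(Y)$ and
\[
\hilb(\Pcal(Y),q)=q^{|Y|-k}\sum_{S\subseteq Y,\ \spa(S)=F}(q^{-1}-1)^{|S|-k}.
\]
\end{Proposition}

\subsection{Zonotopes}
Suppose that $G=\Lambda$ is a lattice. We normalise Lebesgue measure on each flat
$F$ so that $\Lambda\cap F$ has covolume one. A \emph{chamber} is a connected
component of $U\setminus\bigcup\Hcal(X)$, and a vector is \emph{regular} if it lies
in a chamber. Let $Z(S)=\sum_{x\in S}[0,1]x$, and let $\Zcal_-(X)$ be the set of
lattice points in the interior of $Z(X)$. For regular $w$ let
\[
\Zcal(X,w)=\{z\in\Lambda:z+\eps w\in Z(X)\text{ for all small }\eps>0\}.
\]
This is $(Z(X)-w)\cap\Lambda$ when $w$ is short. Note that
$\bigcap_w\Zcal(X,w)=\Zcal_-(X)$.

\begin{Proposition}[{\cite[Proposition~13.3]{DP}, \cite{DM12}}]\label{prop:zonotope}
We have $|\Zcal(X,w)|=\vol Z(X)=\M_X(1,1)$ and $|\Zcal_-(X)|=\M_X(0,1)$.
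\end{Proposition}

\subsection{Splines and vector partition functions}\label{sub:splines}
We call $X$ \emph{pointed} if $G=\Lambda$ is a lattice and $0$ is not in the convex
hull of $X$. Assume this and let $S\subseteq X$. Push Lebesgue measure on
$\R^S_{\ge0}$ and on $[0,1]^S$ forward along $t\mapsto\sum t_xx$. The resulting
measures are the \emph{multivariate spline} $T_S$ and the \emph{box spline} $B_S$. We
identify them with their densities on $\spa(S)$. Let $i_S(\lambda)$ be the number of
$t\in\Z^S_{\ge0}$ with $\sum t_xx=\lambda$. We write $\nabla_xf=f-f(\cdot-x)$ and
$\nabla_S=\prod_{x\in S}\nabla_x$. The derivative along $x$ is $p_x(D)$.

\begin{Proposition}[see \cite{DP}]\label{prop:splines}
The spline $T_S$ has Laplace transform $1/p_S$. It is a polynomial on each component
of the complement in $\spa(S)$ of the hyperplanes spanned by sublists of $S$. For
$x\in S$ we have $\nabla_xi_S=i_{S\setminus x}$ and, as distributions,
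\[
p_x(D)T_S=T_{S\setminus x},\qquad \nabla_ST_S=B_S,\qquad
T_S=\sum_{\lambda\in\Lambda}i_S(\lambda)B_S(\cdot-\lambda).
\]
\end{Proposition}

If $S$ spans $U$, then $T_S^\Omega$ denotes the polynomial that agrees with $T_S$ on
the chamber $\Omega$. By the proposition, $p_{X\setminus S}(D)T_X^\Omega$ equals
$T_S^\Omega$ if $S$ spans $U$ and is zero otherwise. In particular, $\Jcal(X)$
annihilates $T_X^\Omega$.

A \emph{quasipolynomial} on a lattice is a finite sum $Q=\sum e_\chi Q_\chi$, where
the $e_\chi$ are characters of finite order and the $Q_\chi$ are polynomials. The
\emph{components} $Q_\chi$ are determined by the values of $Q$ at the lattice points
of any translate of a non-empty open convex cone. This is because such a translate
meets every coset of a sublattice of finite index in a Zariski dense set.

Let $p=\sum e_\phi p_\phi$ be a finite sum, with characters $e_\phi$ of finite order
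and polynomials or formal power series $p_\phi$. Then
$p(D)T_X^\Omega=\sum e_\phi\cdot p_\phi(D)T_X^\Omega$ is a quasipolynomial. For
regular $w$ and $u\in\Lambda$ we put
\[
L_w(p)(u)=\bigl(p(D)T_X^\Omega\bigr)(u),\quad\text{where }
u+\eps w\in\Omega\text{ for all small }\eps>0.
\]
This is the limit $\lim_wp(D_{\mathrm{pw}})T_X(u)$ of \cite{Lenz}. We say that
$p(D)T_X$ is \emph{continuous in $\Lambda$} if $L_w(p)$ does not depend on $w$.

\section{Results on periodic $\Pcal$-spaces}\label{sec:results}

The definitions and theorems of this section are those of \cite{Lenz}.

\begin{Definition}
The \emph{central periodic $\Pcal$-space} is
\[
\Pper(X)=\bigoplus_{e_\phi\in\Vcal(X)}e_\phi\,p_{X\setminus X_\phi}\,\Pcal(X_\phi\setminus X_t).
\]
Its elements are functions on $G$ with polynomial values, and it is graded by the
degree of these values. For $H\in\Hcal(X)$ let $m(H)=|X\setminus H|$ and let
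$\eta_H\in V$ have kernel $H$. The \emph{internal periodic $\Pcal$-space} is
\[
\Pper_-(X)=\{p\in\Pper(X):D_{\eta_H}^{m(H)-1}p(g)=0
\text{ for all }H\in\Hcal(X),\ g\in G_H\}.
\]
Here $D_\eta$ is the derivative along $\eta$, and $s_0$ is treated as a constant.
\end{Definition}

\begin{Theorem}[Main theorem]\label{thm:main}
Let $X$ be a list of $N$ elements of a finitely generated abelian group of rank $d$
that generates a subgroup of finite index. Then
\[
\hilb(\Pper(X),q)=q^{N-d}\M_X(1,q^{-1}),\qquad
\hilb(\Pper_-(X),q)=q^{N-d}\M_X(0,q^{-1}).
\]
\end{Theorem}

By Proposition~\ref{prop:zonotope}, for a list in a lattice the two dimensions are
therefore $\vol Z(X)$ and $|\Zcal_-(X)|$.

\begin{Theorem}\label{thm:cont}
Let $X$ be pointed and let $p\in\Pper(X)$. Then $p\in\Pper_-(X)$ if and only if
$p(D)T_X$ is continuous in $\Lambda$.
\end{Theorem}

For pointed $X$, let $\psi_X$ be the projection onto $\Pcal(X)$ along $\Jcal(X)$. It
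vanishes in degrees above $N-d$, so it extends to power series. For $z\in\Lambda$ put
\[
\todd_\phi=\prod_{x\in X}\frac{p_x}{1-e_\phi(-x)e^{-p_x}},\qquad
\tilde f_z=\sum_{e_\phi\in\Vcal(X)}e_\phi\cdot e_\phi(-z)\,
\psi_X\bigl(e^{-p_z}\todd_\phi\bigr),
\]
where $p_z$ is the linear form on $V$ given by $z$.

\begin{Theorem}[Improved Brion--Vergne formula]\label{thm:BV}
Let $X$ be pointed, let $w$ be regular, and let $u,z\in\Lambda$.
\begin{enumerate}
\item[(i)] On each chamber $\Omega$, the function $i_X$ agrees with a quasipolynomial
$i_X^\Omega$. If $u+\eps w\in\Omega$ for all small $\eps>0$, then
$L_w(\tilde f_z)(u)=i_X^\Omega(u-z)$. If moreover $z\in\Zcal(X,w)$, then this number
is $i_X(u-z)$.
\item[(ii)] If $z\in\Zcal_-(X)$, then $\tilde f_z(D)T_X$ is continuous in $\Lambda$
and its value at $u$ is $i_X(u-z)$.
\item[(iii)] The sets $\{\tilde f_z:z\in\Zcal(X,w)\}$ and
$\{\tilde f_z:z\in\Zcal_-(X)\}$ are bases of $\Pper(X)$ and $\Pper_-(X)$, respectively.
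\end{enumerate}
\end{Theorem}

\begin{Remark}
In \cite{Lenz}, part (i) is stated for big cells. Every chamber $\Omega$ lies in a big
cell, and the quasipolynomial attached to that cell agrees with $i_X$ on $\Omega$. So
it equals $i_X^\Omega$, and the statement above contains the one in \cite{Lenz}.
\end{Remark}

\section{The residue complex and the proof of Theorem~\ref{thm:main}}\label{sec:complex}

\subsection{Fractions}
Let $F$ be a flat. We call $e_\phi/p_S$ an \emph{admissible fraction} for $F$ if
$e_\phi$ is a character of $G_F$, the list $S$ spans $F$, and
$X_\phi\cap X_t\subseteq S\subseteq X_\phi$. It is a function on $G_F$ whose values
are rational functions of $v\in V$ and $s_0$. Its \emph{weight} is $|S|-\dim F$. Let
$R_F$ be the span of the admissible fractions, graded by weight.

The fractions with a given numerator span
$e_\phi\,p_{X_\phi}^{-1}\Pcal(X_\phi\setminus X_t)$, and distinct characters are
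linearly independent. Hence
\begin{equation}\label{eq:PR}
\Pper(X)=p_XR_U,\quad\text{and weight $j$ corresponds to degree $N-d-j$.}
\end{equation}
By Proposition~\ref{prop:central}, the summand of $R_F$ that belongs to $e_\phi$ has
Hilbert series
\[
\beta^{|X_\phi\cap X_t|}\sum_{\substack{S\subseteq X_\phi\setminus X_t\\ \spa(S)=F}}
(\beta-1)^{|S|-\dim F}
=\sum_{\substack{S\subseteq X_\phi\\ \spa(S)=F}}(\beta-1)^{|S|-\dim F}.
\]
A list $S$ that spans $F$ is contained in $X_\phi$ for exactly $\mult(S)$ characters.
Therefore
\begin{equation}\label{eq:hilbR}
\hilb(R_F,\beta)=\sum_{S\subseteq X,\ \spa(S)=F}\mult(S)(\beta-1)^{|S|-\dim F}.
\end{equation}
For $F=U$ this is the first formula of Theorem~\ref{thm:main}, obtained in
essentially the same way as in \cite{Lenz}.

\subsection{Residues}
Let $H\subset F$ be flats with $\dim H=\dim F-1$, and let $\eta\in V$ vanish on $H$
but not on $F$. For $r\in R_F$ and $g\in G_H$ define
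\[
(\res_\eta r)(g)(v)=\lim_{t\to\infty}t\cdot r(g)(v+t\eta).
\]
A list that spans $F$ has at least one element outside $H$. So the limit exists, and
\begin{equation}\label{eq:res}
\res_\eta\frac{e_\phi}{p_S}=
\begin{cases}
\dfrac1{\eta(y)}\,\dfrac{e_\phi|_{G_H}}{p_{S\setminus y}}&\text{if }S\setminus H=\{y\},\\[2ex]
0&\text{if }|S\setminus H|\ge2.
\end{cases}
\end{equation}
In the first case the new fraction is admissible for $H$ and has the same weight. Thus
$\res_\eta:R_F\to R_H$ is a graded linear map.

\begin{Lemma}\label{lem:kernel}
Let $r\in R_U$. Then $p_Xr\in\Pper_-(X)$ if and only if $\res_{\eta_H}r=0$ for all
$H\in\Hcal(X)$.
\end{Lemma}

\begin{proof}
Put $\eta=\eta_H$ and $m=m(H)$, and let $g\in G_H$. As a polynomial in $t$,
$p_X(v+t\eta)$ has degree $m$ and leading coefficient
$c=p_{X\cap H}\prod_{x\in X\setminus H}\eta(x)\ne0$. Also
$r(g)(v+t\eta)=t^{-1}(\res_\eta r)(g)(v)+O(t^{-2})$. The product is a polynomial in $t$
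of degree at most $m-1$. Reading off the coefficient of $t^{m-1}$ gives
$D_\eta^{m-1}(p_Xr(g))=(m-1)!\,c\,(\res_\eta r)(g)$.
\end{proof}

\subsection{The complex}
To get the signs right we tensor with a line. Let
$C_F=R_F\otimes_\R\bigwedge^{\dim F}F$ and $C_k=\bigoplus_{\dim F=k}C_F$. Define
$\partial:C_k\to C_{k-1}$ on $C_F$ by
\[
\partial(r\otimes\omega)=\sum_H\res_\eta r\otimes\iota_\eta\omega .
\]
The sum runs over the flats $H$ of codimension one in $F$, the form $\eta$ is chosen
for $H$ as above, and $\iota$ is the interior product. Only $\eta|_F$ matters, and
rescaling $\eta$ leaves the summand unchanged. By \eqref{eq:res},
\begin{equation}\label{eq:d}
\partial\Bigl(\frac f{p_S}\otimes\omega\Bigr)=
\sum_{y\text{ coloop of }S}\frac{f|_{G_{\spa(S\setminus y)}}}{p_{S\setminus y}}
\otimes\iota_{y^*}\omega
\end{equation}
whenever $f/p_S$ is a linear combination of admissible fractions with denominator
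$p_S$. Here $y^*$ is the linear form on $\spa(S)$ that is $1$ on $y$ and $0$ on
$S\setminus y$. If $y$ is a coloop of $S$, then the coloops of $S\setminus y$ are the
remaining coloops of $S$. Since interior products anticommute, $\partial^2=0$.

Next we define a map $h_x:C_k\to C_{k+1}$ for each $x\in X$. On $C_F$ with $x\in F$ we
put $h_x=0$. Suppose that $x\notin F$ and let $F'=F+\R x$. Then $G_F\oplus\Z x$ has
finite index in $G_{F'}$. Extend a function $f$ on $G_F$ to a function $E_xf$ on
$G_{F'}$ by setting $(E_xf)(g+nx)=f(g)$ for $g\in G_F$ and $n\in\Z$, and $E_xf=0$
elsewhere. We put
\[
h_x(r\otimes\omega)=\frac{E_xr}{p_x}\otimes(x\wedge\omega).
\]
This lies in $C_{F'}$. Indeed, by orthogonality, $E_xe_\phi$ is the average of the
characters $e_{\phi'}$ of $G_{F'}$ that extend $e_\phi$ and are trivial on $x$. If
$e_\phi/p_S$ is admissible, then so is each $e_{\phi'}/p_{S\cup x}$, because
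$X_t\subseteq G_F$.

\begin{Lemma}\label{lem:homotopy}
The map $\theta_x=\mathrm{id}-\partial h_x-h_x\partial$ sends each $C_F$ into itself. It
vanishes on $C_F$ if $x\notin F$.
\end{Lemma}

\begin{proof}
Let $c=(e_\phi/p_S)\otimes\omega$ be a generator of $C_F$. Suppose first that
$x\in F$. Then $h_xc=0$. A component of $\partial c$ in $C_H$ is either killed by $h_x$
or sent to $C_{H+\R x}=C_F$. So $\theta_xc\in C_F$.

Now suppose that $x\notin F$ and expand $\partial h_xc$ by \eqref{eq:d}. The coloops of
$S\cup x$ are $x$ and the coloops of $S$. The term of $x$ is $c$, as $E_xe_\phi$
restricts to $e_\phi$ and $\iota_{x^*}(x\wedge\omega)=\omega$. Let $y$ be a coloop of $S$
and let $H=\spa(S\setminus y)$. Then
\[
(E_xe_\phi)|_{G_{H+\R x}}=E_x(e_\phi|_{G_H})\quad\text{and}\quad
\iota_{y^*}(x\wedge\omega)=-x\wedge\iota_{y^*}\omega .
\]
The first equation holds because, for $g\in G_F$, the element $g+nx$ lies in $H+\R x$
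if and only if $g\in G_H$. So the term of $y$ in $\partial h_xc$ is minus the term of
$y$ in $h_x\partial c$. Hence $\partial h_xc=c-h_x\partial c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Theta$ be the composition of the maps $\theta_x$, $x\in X$, in any order. A flat
$F\ne U$ misses some element of $X$. So Lemma~\ref{lem:homotopy} shows that $\Theta=0$
on $C_k$ for $k<d$. On the other hand, each $\theta_x$ sends a cycle $c$ to the
homologous cycle $c-\partial h_xc$. It follows that every cycle in $C_k$ with $k<d$ is a
boundary.

By \eqref{eq:PR} and Lemma~\ref{lem:kernel}, the cycles in $C_d\cong R_U$ form the space
$p_X^{-1}\Pper_-(X)$. We obtain an exact sequence
\[
0\to p_X^{-1}\Pper_-(X)\to C_d\xrightarrow{\ \partial\ }C_{d-1}
\xrightarrow{\ \partial\ }\dots\xrightarrow{\ \partial\ }C_0\to0
\]
whose maps preserve the weight. Together with \eqref{eq:hilbR} it gives
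\begin{align*}
\hilb(p_X^{-1}\Pper_-(X),\beta)&=\sum_F(-1)^{d-\dim F}\hilb(R_F,\beta)\\
&=\sum_{S\subseteq X}\mult(S)(-1)^{d-\rk(S)}(\beta-1)^{|S|-\rk(S)}=\M_X(0,\beta).
\end{align*}
We saw that $\hilb(R_U,\beta)=\M_X(1,\beta)$. Now convert weights into degrees by
\eqref{eq:PR}.
\end{proof}

\begin{Remark}\label{rem:projection}
The map $\Theta$ commutes with $\partial$ and fixes the cycles in $C_d$. It therefore
induces an explicit graded projection $\Pper(X)\to\Pper_-(X)$. Both $\partial$ and $h_x$
send generators to real linear combinations of generators. So the whole section remains
valid if the polynomials are required to have real coefficients, as in \cite{Lenz}.
\end{Remark}

\section{Wall crossing and the proof of Theorem~\ref{thm:cont}}\label{sec:wall}

From now on $X$ is pointed. Let $F$ be a flat and let $r=\sum c_{\phi,S}\,e_\phi/p_S$,
where the $e_\phi$ are characters of $\Lambda\cap F$ of finite order and the lists
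$S\subseteq X$ span $F$. The fractions need not be admissible. Let $\sigma$ be an open
convex cone in $F$ that avoids the hyperplanes of $F$ spanned by sublists of $X$, and let
$T_S^\sigma$ be the polynomial that agrees with $T_S$ on $\sigma$. We define the
quasipolynomial
\[
T^\sigma[r]=\sum c_{\phi,S}\,e_\phi T_S^\sigma .
\]
It depends only on $r$, since $\sum_Sc_{\phi,S}T_S$ is determined by its Laplace
transform $\sum_Sc_{\phi,S}/p_S$. For $F=U$ and a chamber $\Omega$ we have
$T^\Omega[r]=(p_Xr)(D)T_X^\Omega$.

\begin{Lemma}\label{lem:inj}
Suppose that finitely many such cones $\sigma$ have dense union in $F$, and that
$T^\sigma[r]$ vanishes on $\sigma\cap\Lambda$ for each of them. Then $r=0$.
\end{Lemma}

\begin{proof}
All components of each $T^\sigma[r]$ are zero. So for every $\phi$, the function
$\sum_Sc_{\phi,S}T_S$ vanishes almost everywhere. Take Laplace transforms.
\end{proof}

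The next lemma is a special case of the jump formula of \cite{BV99}.

\begin{Lemma}\label{lem:jump}
Let $\Omega_+$ and $\Omega_-$ be chambers with a common facet. Let $\sigma$ be its relative
interior and $H$ its span. Choose $\eta=\eta_H$ positive on $\Omega_+$ with
$\eta(\Lambda)=\Z$. Then for $r\in R_U$,
\[
T^{\Omega_+}[r]-T^{\Omega_-}[r]=T^\sigma[\res_\eta r]\quad\text{on }\Lambda\cap H.
\]
\end{Lemma}

\begin{proof}
Let $S$ span $U$. We compare the jump of $T_S$ across $\sigma$ with \eqref{eq:res}.

If $S\setminus H=\{y\}$, then for $u\in\sigma$ the value $T_S(u+ty)$ is
$T_{S\setminus y}(u)/|\eta(y)|$ for $t>0$ and zero for $t<0$. So the jump is
$T_{S\setminus y}(u)/\eta(y)$.

Let $|S\setminus H|\ge2$. If $S\cap H$ does not span $H$, then no hyperplane spanned by a
sublist of $S$ separates the two chambers, and there is no jump. Otherwise pick
$y\in S\setminus H$. Then $S\setminus y$ spans $U$, so the distribution
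$p_y(D)T_S=T_{S\setminus y}$ is a function. A jump would add to it a non-zero measure on
$\sigma$. So again there is none.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Write $p=p_Xr$. Continuity in $\Lambda$ means that for each $\lambda\in\Lambda$, the value
$T^\Omega[r](\lambda)$ is the same for all chambers $\Omega$ whose closure contains
$\lambda$. Two such chambers are joined by a generic segment near $\lambda$, and this
segment crosses only hyperplanes through $\lambda$. So if all residues of $r$ vanish, then
$p(D)T_X$ is continuous in $\Lambda$ by Lemma~\ref{lem:jump}.

Conversely, assume continuity and let $H\in\Hcal(X)$. By Lemma~\ref{lem:jump},
$T^\sigma[\res_\eta r]$ vanishes on $\sigma\cap\Lambda$ for every open facet
$\sigma\subseteq H$ of a chamber. These facets have dense union in $H$, so $\res_\eta r=0$
by Lemma~\ref{lem:inj}. Lemma~\ref{lem:kernel} completes the proof.
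\end{proof}

\section{Interpolation and the proof of Theorem~\ref{thm:BV}}\label{sec:BV}

A dimension count will show that some operator in $\Pper(X)$ turns $T_X$ into
$i_X(\cdot-z)$, and an averaging argument will identify it. The first step is an analogue
of the interpolation theorem in \cite{LenzInt}. The second starts from the
Dahmen--Micchelli relation between $T_X$, $B_X$ and $i_X$, as does the derivation of the
Brion--Vergne formula in \cite{DPV}.

\begin{Lemma}\label{lem:interp}
Let $w$ be regular. The map $p\mapsto\nabla_XL_w(p)$ is an isomorphism from $\Pper(X)$ onto
the space of functions on $\Lambda$ that are supported on $\Zcal(X,w)$. If $g_z$ is the
preimage of the indicator function $\delta_z$, then $L_w(g_z)=i_X(\cdot-z)$.
\end{Lemma}

\begin{proof}
Consider a generator $p=e_\phi p_{X\setminus S}$, where $S\subseteq X_\phi$ spans $U$. As
$e_\phi$ is invariant under translation by the elements of $S$,
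\[
\nabla_SL_w(p)(\lambda)=e_\phi(\lambda)\lim_{\eps\searrow0}B_S(\lambda+\eps w).
\]
This function is supported on $\Zcal(S,w)$. Applying $\nabla_{X\setminus S}$ gives a function
supported on $\Zcal(X,w)$.

Choose $\ell\in V$ integral on $\Lambda$ and positive on $X$. Then $\nabla_X$ is injective on
the functions on whose support $\ell$ is bounded below: it does not change the value at a
point of the support where $\ell$ is minimal. This class contains all $L_w(p)$ and all
$i_X(\cdot-z)$. Since $L_w$ is injective by Lemma~\ref{lem:inj}, our map is injective. It is
onto because $\dim\Pper(X)=\M_X(1,1)=|\Zcal(X,w)|$. The last assertion follows from
$\nabla_Xi_X=\delta_0$.
\end{proof}

\begin{Lemma}\label{lem:todd}
On each chamber $\Omega$, the function $i_X$ agrees with the quasipolynomial
$i_X^\Omega=\sum_{e_\phi\in\Vcal(X)}e_\phi\cdot\todd_\phi(D)T_X^\Omega$.
\end{Lemma}

\begin{proof}
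If $w$ is a regular vector in the cone generated by $X$, then $0\in\Zcal(X,w)$. So by
Lemma~\ref{lem:interp}, $i_X$ agrees on $\Omega$ with a quasipolynomial
$Q=\sum_{e_\phi\in\Vcal(X)}e_\phi Q_\phi$. Fix $e_\phi\in\Vcal(X)$ and put $Y=X_\phi$. The
quasipolynomial $A=\nabla_{X\setminus Y}Q$ agrees with $i_Y$ on a translate of $\Omega$. Since
$i_Y$ is supported on $\langle Y\rangle$, where $e_\phi=1$, we have $e_\phi A=A$. So the component
$A_1$ of the trivial character equals $A_\phi$. By Taylor's formula,
\begin{equation}\label{eq:A1}
A_1=A_\phi=\prod_{x\in X\setminus Y}\bigl(1-e_\phi(-x)e^{-p_x}\bigr)(D)\,Q_\phi .
\end{equation}

Let $\Lambda^0\subseteq\Lambda$ be a sublattice of finite index on which all characters of $A$ are
trivial. Let $a\in U$ lie on no lattice translate of a hyperplane in $\Hcal(X)$. We claim that for
all $u\in U$,
\begin{equation}\label{eq:avg}
T_Y^\Omega(u)=\sum_\chi\sum_{\lambda\in\Lambda}B_Y(a-\lambda)\,e_\chi(\lambda)\,
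A_\chi\bigl(u-(a-\lambda)\bigr).
\end{equation}
If $u\in a+\Lambda^0$, then the substitution $\mu=u-a+\lambda$ turns the right-hand side into
$\sum_\mu B_Y(u-\mu)A(\mu)$. If $u$ also lies in a suitable translate of $\Omega$, then $A$ may be
replaced by $i_Y$ in this sum, and it equals $T_Y^\Omega(u)$ by Proposition~\ref{prop:splines}. Both
sides of \eqref{eq:avg} are polynomials in $u$, so the claim follows.

Average \eqref{eq:avg} over $a$ in a fundamental domain of $\Lambda^0$. The term of $\chi$ becomes
$\int_UB_Y(b)A_\chi(u-b)\,db$ times the mean of $e_\chi$ on $\Lambda/\Lambda^0$. Only the trivial
character survives, and we get
\[
p_{X\setminus Y}(D)T_X^\Omega=T_Y^\Omega=B_Y*A_1=\prod_{x\in Y}\frac{1-e^{-p_x}}{p_x}(D)\,A_1 .
\]
The power series here and in \eqref{eq:A1} have non-zero constant terms. Inverting them gives
$Q_\phi=\todd_\phi(D)T_X^\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BV}]
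The ideal $\Jcal(X)$ annihilates $T_X^\Omega$, so $\psi_X$ can be omitted when $\tilde f_z$ acts on
this polynomial. The operator $e^{-p_z}$ is a translation. Thus Lemma~\ref{lem:todd} gives
\[
\tilde f_z(D)T_X^\Omega=i_X^\Omega(\cdot-z)\quad\text{for all }z\in\Lambda\text{ and all chambers }\Omega.
\]
Let $z\in\Zcal(X,w)$. The quasipolynomials $g_z(D)T_X^\Omega$ and $i_X^\Omega(\cdot-z)$ both agree with
$i_X(\cdot-z)$ on $\Omega\cap(\Omega+z)$. This set contains a translate of $\Omega$, so they are equal.
Lemma~\ref{lem:inj}, applied to $(\tilde f_z-g_z)/p_X$, shows that $\tilde f_z=g_z$. By
Lemma~\ref{lem:interp}, this proves (i) and the first half of (iii).

A point $z\in\Zcal_-(X)$ lies in $\Zcal(X,w)$ for every regular $w$. So $L_w(\tilde f_z)=i_X(\cdot-z)$
for every $w$, which is (ii). By Theorem~\ref{thm:cont}, these linearly independent operators
$\tilde f_z$ lie in $\Pper_-(X)$. They form a basis, since
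$\dim\Pper_-(X)=\M_X(0,1)=|\Zcal_-(X)|$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{Example}[Zwart--Powell]
Let $X=((1,0),(0,1),(1,1),(-1,1))\subseteq\Z^2$. Then $\Vcal(X)=\{1,e\}$ with $e(a,b)=(-1)^{a+b}$, and
$\hilb(R_U,\beta)=\beta^2+2\beta+4$. Each of the four lines and the origin contributes a
one-dimensional space of weight zero. The Euler characteristic is
\[
(\beta^2+2\beta+4)-4+1=\beta^2+2\beta+1,
\]
so $\hilb(\Pper_-(X),q)=1+2q+q^2$. Let $x$ and $y$ be the last two vectors. The map $\theta_x$ sends
$1/(p_xp_y)$ to $(1-e)/(2p_xp_y)$, and this fraction has no residues. After multiplication by $p_X$ it
spans the part of $\Pper_-(X)$ of degree two.
\end{Example}

\begin{Example}[A basis]
Let $X\subseteq\Lambda$ be a basis of $U$. Then $\Pper(X)$ is the space of all functions on
$\Lambda/\langle X\rangle$. The map $\theta_x$ sets a function to zero at the classes whose
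$x$-coordinate is an integer and does not change it elsewhere. So $\Pper_-(X)$ consists of the functions
supported on the classes of the interior lattice points of the parallelepiped $Z(X)$. No normal form for
$X$ is needed here. The base case of the induction in the preprint \cite{Lenz} takes $X$ to be diagonal,
which cannot be arranged for $X=((1,1),(1,-1))$.
\end{Example}

\end{document}
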